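# Hilbert's tenth problem for holomorphy rings in characteristic zero, without curves of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moret-Bailly and Shlapentokh proved that Hilbert's tenth problem is undecidable over every proper holomorphy ring of a one-variable function field of characteristic zero. Their proof rests on a difficult theorem that produces an elliptic curve of rank one. We give a short proof of their full result that needs no information about ranks. It uses one quadratic congruence between elliptic logarithms and textbook facts about curves.

## 1. Introduction

Let $K$ be a function field in one variable over a field $C$ of characteristic $0$. A *prime* of $K$ is a nontrivial discrete valuation that is trivial on $C$. We write $O_{\mathfrak q}$ for the valuation ring of a prime $\mathfrak q$. The *holomorphy rings* of $K$, other than $K$ itself, are the rings

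$$R=\bigcap_{\mathfrak q\in S}O_{\mathfrak q},$$

where $S$ is a nonempty proper subset of the set of primes. Fix such a ring and any $\mathfrak p\in S$, and put

$$I=\{a\in R:\operatorname{ord}_{\mathfrak p}a>0\}.$$

A subset of a domain is *Diophantine* if it is a projection of the solution set of a finite system of polynomial equations over that domain. Finite unions and intersections of Diophantine sets are Diophantine, and so are finitely generated ideals.

**Theorem 1.** *The set $\mathbb Z+I$ is Diophantine over $R$.*

**Corollary 2.**

(a) *If $K$ is recursive, Hilbert's tenth problem over $R$ is undecidable.*

(b) *For arbitrary $K$, there are $x_1,\dots,x_n\in R\setminus C$ such that no algorithm decides whether a polynomial with coefficients in $\mathbb Z[x_1,\dots,x_n]$ has a zero in $R$. The same therefore holds for coefficients in $\mathbb Q(x_1,\dots,x_n)$.*

(c) *If some set $C_0$ with $\mathbb Z\subseteq C_0\subseteq C$ is Diophantine over $K$, then $\mathbb Z$ is Diophantine over $R$.*

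### Previous work

These statements are due to Moret-Bailly and Shlapentokh [MS]. Theorem 1 is their central theorem, and Corollary 2 consists of the three theorems of their introduction. Earlier, Shlapentokh [Sh] treated the case where $S$ omits finitely many primes. Zahidi [Z] treated semilocal rings in rational function fields over algebraically closed fields, and Moret-Bailly [M1] treated semilocal rings in arbitrary function fields of characteristic $0$.

The proof in [MS] is the only proof of the general result that I know of. It follows Denef [D], who encoded the integers as the multiples of a point on an elliptic curve of rank one over $C(t)$. Its main input is [M1, Theorem 1.8], which embeds $C(t)$ in $K$ so that this curve gains no new points. Most of the 67-page paper [M1] is devoted to that result. Its proof uses Noot's specialization theorem, Hilbert irreducibility, and an analysis of the Jacobians and degenerations of a pencil of curves.

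### What is new

The contribution of this paper is the proof. We take an explicit point $P_0$ on a constant elliptic curve over a quadratic extension of $K$, and we allow the rank to be arbitrary. Let $\ell$ be the formal logarithm at the prime above $\mathfrak p$, and consider the relation

$$\ell(P)^2=\ell(P_0)\,\ell(Q).\tag{1}$$

It holds for $P=nP_0$ and $Q=n^2P_0$. The proof consists of three observations.

1. Both sides of (1) lie in a fixed finite-dimensional space of power series. So (1) is equivalent to a congruence, which is a Diophantine condition.
2. Differentiating (1) shows that $\ell(P)/\ell(P_0)$ is a constant.
3. Taking a trace shows that this constant is a rational number with bounded denominator.

This removes the rank theorem of [M1]. We do not even use finite generation of Mordell–Weil groups. It also removes two other ingredients of [MS]: the construction of a function with prescribed poles and simple ramification, and the separate appeal to [Sh] when $S$ omits only finitely many primes.

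Several ideas are borrowed. Recovering $n$ from the first-order behaviour of $nP_0$ is Denef's idea [D]. The deduction of Corollary 2 follows [MS]. Observation 2 is in the spirit of Ostrowski's theorem on algebraic relations between integrals [Os], though we prove it directly. Truncated elliptic logarithms also occur, $p$-adically and on groups of rank one, in recent work over $\mathbb Q$ [OA, BB]. No result from these papers is used.

## 2. Standard facts

Corollary 2 uses the undecidability of Hilbert's tenth problem over $\mathbb Z$, due to Davis, Putnam, Robinson and Matiyasevich [Ma]. Beyond the basic theory of valuations and curves, we otherwise need only the four facts below.

**(F1)** The ring $R$ is a Dedekind domain with fraction field $K$. The ideal $I$ is maximal, and $R_I=O_{\mathfrak p}$ [FJ, §3.3].

Let $k$ be an algebraically closed field of characteristic $0$. All curves over $k$ are smooth, projective and connected.

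**(F2)** The regular differentials on a curve form a finite-dimensional $k$-vector space [Si, II.5].

Let $E$ be the elliptic curve $y^2=x^3+x+1$, with its regular invariant differential $\omega=-dx/2y$. If $X$ is a curve with function field $L$, a point $P\in E(L)$ is the same thing as a morphism $X\to E$. Thus $P^*\omega$ is a regular differential on $X$. It is zero exactly when $P$ is constant.

**(F3)** For $P,Q\in E(L)$ we have $(P+Q)^*\omega=P^*\omega+Q^*\omega$. Indeed, the addition map $E\times E\to E$ pulls $\omega$ back to $\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$ [Si, III.5.1 and the proof of III.5.2].

**(F4)** Every morphism $E\to E$ over $k$ is multiplication by an integer followed by a translation. Indeed, $j(E)=6912/31$ is not an algebraic integer, so $E$ has no complex multiplication [Si, III.4 and C.11].

## 3. Two lemmas on differentials

In this section $L\subset k((s))$ is a finite extension of $k(s)$, and $X$ is the curve with function field $L$. We write $f'=df/ds$ for $f\in k((s))$. If $f$ is algebraic over $k(s)$, then differentiating its minimal equation shows that $f'\in k(s,f)$ and $df=f'\,ds$.

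Consider the space of formal integrals of regular differentials,

$$V=\{f\in s\,k[[s]]:\ f'\in L\text{ and }f'\,ds\text{ is regular on }X\}.$$

**Lemma 3.** *There is an integer $N\ge1$ with the following property. If $u,f,g\in V$, $u\neq0$, and*

$$f^2\equiv ug\pmod{s^N},$$

*then $f=cu$ for some $c\in k$.*

*Proof.* The map $f\mapsto f'\,ds$ is injective on $V$, so $V$ is finite-dimensional by (F2). Hence the $k$-span $U$ of all products of two elements of $V$ is finite-dimensional. The subspaces $U\cap s^nk[[s]]$ decrease and have intersection $0$, so $U\cap s^Nk[[s]]=0$ for some $N\ge1$. For this $N$, the congruence implies $f^2=ug$.

Put $h=f/u$, so that $g=h^2u$. Differentiating $f^2=ug$ and dividing by $u$ gives

$$u'h^2-2f'h+g'=0.$$

Here $u',f',g'\in L$ and $u'\ne0$. So $L(h)$ is a finite extension of $L$, and $h'\in L(h)$.

Suppose that $h'\ne0$. Differentiating $f=hu$ gives

$$u=\frac{f'-hu'}{h'}\in L(h).$$

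Thus $u$ is a nonconstant function on the curve with function field $L(h)$, so it has a pole there. In characteristic $0$, the differential $du$ then has a pole too. But $du=u'\,ds$ is the pullback of a regular differential on $X$, so it is regular. This contradiction shows that $h'=0$, that is, $h\in k$. ∎

**Lemma 4.** *Let $P_0\colon X\to E$ be a nonconstant morphism of degree $D$. If $P\in E(L)$ and $P^*\omega=c\,P_0^*\omega$ with $c\in k$, then $Dc\in\mathbb Z$.*

*Proof.* Let $F\subseteq L$ be the field generated over $k$ by the coordinates of $P_0$. Then $F\cong k(E)$ and $[L:F]=D$. By (F4),

$$E(F)=\mathbb ZP_0+E(k).$$

Let $\sigma_1,\dots,\sigma_D$ be the $F$-embeddings of $L$ into a Galois closure of $L/F$. They fix $c$ and $P_0$, so $(\sigma_iP)^*\omega=c\,P_0^*\omega$ for every $i$.

The point $T=\sum_i\sigma_iP$ is Galois-invariant, so it lies in $E(F)$. Write $T=mP_0+T_0$ with $m\in\mathbb Z$ and $T_0\in E(k)$. Applying (F3) to both expressions for $T$ gives

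$$Dc\,P_0^*\omega=T^*\omega=m\,P_0^*\omega.$$

Since $P_0^*\omega\ne0$, we have $Dc=m$. ∎

## 4. Proof of Theorem 1

### Step 1. Passing to a discrete valuation ring

By (F1) we can choose $t\in R$ with $\operatorname{ord}_{\mathfrak p}t=1$. Adjoin to $K$ an element $s$ with

$$s^2=\frac{t}{1+t^2+t^3},\tag{2}$$

and put $A=O_{\mathfrak p}[s]=O_{\mathfrak p}\oplus O_{\mathfrak p}s$. The right side of (2) is a uniformizer of $O_{\mathfrak p}$. So $A$ is a discrete valuation ring with uniformizer $s$ and fraction field $K(s)$, and $sA\cap R=I$.

**Lemma 5.** *If $B\subseteq A$ is Diophantine over $A$, then $B\cap R$ is Diophantine over $R$.*

*Proof.* By (F1), the elements of $A$ are the fractions $(a+bs)/q$ with $a,b,q\in R$ and $q\notin I$. The condition $q\notin I$ is Diophantine over $R$. Indeed, it says that $qr-1\in I$ for some $r\in R$, and $I$ is finitely generated.

In a system defining $B$, replace each auxiliary unknown by such a fraction. Separate the components along $1$ and $s$, and clear denominators. The resulting equations over $R$, together with the conditions $q\notin I$, define $B\cap R$. ∎

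Since $(\mathbb Z+sA)\cap R=\mathbb Z+I$, it suffices to show that $\mathbb Z+sA$ is Diophantine over $A$.

Let $k$ be an algebraic closure of the residue field $A/sA$, which is a finite extension of $C$. Expansion in powers of $s$ gives a $C$-embedding $K(s)\subset k((s))$ that preserves the valuation. In particular, a congruence modulo $s^n$ between elements of $A$ has the same meaning in $A$ as in $k[[s]]$.

Let $L$ be the compositum of $k$ and $K(s)$ in $k((s))$. It is finite over $k(s)$, so Section 3 provides a curve $X$, a space $V$ and an integer $N$.

### Step 2. The logarithm

Use the coordinates $z=x/y$ and $w=1/y$ on $E$ (compare [Si, IV.1]). The origin is then $(0,0)$, and the equation and differential become

$$w=z^3+zw^2+w^3,\qquad \omega=\frac{dz}{1-2zw-3w^2}.\tag{3}$$

Solving the equation for $w$ near the origin gives a power series $W(z)=z^3+z^7+\cdots\in\mathbb Z[[z]]$. Define

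$$\lambda(z)=\int_0^z\frac{d\zeta}{1-2\zeta W(\zeta)-3W(\zeta)^2}=z+\tfrac25z^5+\cdots\in\mathbb Q[[z]].$$

Let $\lambda_N\in\mathbb Q[z]$ be the sum of the terms of $\lambda$ of degree at most $N$.

Let $\Gamma$ be the set of points $(z,w)$ of $E$ with $z,w\in sA$. It is the kernel of the reduction map $E(K(s))\to E(A/sA)$, so it is a subgroup of $E(L)$. For $P\in\Gamma$ put

$$\ell(P)=\lambda(z(P))\in s\,k[[s]].$$

Since $s$ divides $z(P)$, we have

$$\ell(P)\equiv z(P)\pmod{s^2},\qquad \ell(P)\equiv\lambda_N(z(P))\pmod{s^N}.\tag{4}$$

Uniqueness in Hensel's lemma gives $w(P)=W(z(P))$. The chain rule and (3) then give

$$\ell(P)'\in L,\qquad \ell(P)'\,ds=P^*\omega.\tag{5}$$

Hence $\ell(P)\in V$. An element of $V$ is determined by its derivative, so (5) and (F3) show that $\ell\colon\Gamma\to V$ is a homomorphism.

By (2), the point $P_0$ with coordinates $(z,w)=(s,st)$ lies in $\Gamma$. It is nonconstant. Let $D$ be its degree as a morphism $X\to E$, and put $u=\ell(P_0)$. Then $u\equiv s\pmod{s^2}$, so $u\ne0$.

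### Step 3. The Diophantine definition

Let $\Sigma$ be the set of $\xi\in A$ for which there exist $z_1,w_1,z_2,w_2\in sA$ satisfying

$$
\begin{aligned}
w_i&=z_i^3+z_iw_i^2+w_i^3\qquad(i=1,2),\\
\lambda_N(z_1)^2&\equiv\lambda_N(s)\,\lambda_N(z_2)\pmod{s^N},\\
z_1&\equiv\xi s\pmod{s^2}.
\end{aligned}\tag{6}
$$

The integer $N$ is fixed and $\mathbb Q\subset A$, so $\Sigma$ is Diophantine over $A$. We claim that

$$\mathbb Z+sA\ \subseteq\ \Sigma\ \subseteq\ \tfrac1D\mathbb Z+sA.\tag{7}$$

First let $\xi\equiv n\pmod s$ with $n\in\mathbb Z$. Take $(z_1,w_1)=nP_0$ and $(z_2,w_2)=n^2P_0$. These points lie in $\Gamma$ and have logarithms $nu$ and $n^2u$. We have $(nu)^2=u\cdot n^2u$ and $nu\equiv\xi s\pmod{s^2}$. By (4), the system (6) holds, so $\xi\in\Sigma$.

Conversely, suppose that (6) holds. Then $P=(z_1,w_1)$ and $Q=(z_2,w_2)$ lie in $\Gamma$, and (4) gives

$$\ell(P)^2\equiv u\,\ell(Q)\pmod{s^N}.$$

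By Lemma 3, $\ell(P)=cu$ for some $c\in k$. By (5), $P^*\omega=c\,P_0^*\omega$. By Lemma 4, $c\in\frac1D\mathbb Z$. Finally,

$$\xi s\equiv z_1\equiv\ell(P)=cu\equiv cs\pmod{s^2},$$

so $\xi\in c+sA$. This proves (7).

Since $D$ is a unit of $A$, multiplying (7) by $D$ gives $D\mathbb Z+sA\subseteq D\Sigma\subseteq\mathbb Z+sA$. Therefore

$$\mathbb Z+sA=\bigcup_{r=0}^{D-1}(r+D\Sigma).$$

This set is Diophantine over $A$, and Theorem 1 follows from Lemma 5. ∎

## 5. Proof of Corollary 2

**Parts (a) and (b).** Let $f\in\mathbb Z[T_1,\dots,T_m]$. Since $\mathbb Z\cap I=0$, we have $(\mathbb Z+I)/I\cong\mathbb Z$. So $f$ has an integer zero if and only if

$$\exists\,\xi_1,\dots,\xi_m\in\mathbb Z+I\quad\text{such that}\quad f(\xi_1,\dots,\xi_m)\in I.\tag{8}$$

Fix generators of $I$ and, by Theorem 1, a Diophantine definition of $\mathbb Z+I$. They turn (8) into a system of equations over $R$. Since $t$ is not a square in $K$, two equations $G=0$ and $H=0$ are equivalent to the single equation $G^2-tH^2=0$. We thus obtain one equation that is solvable in $R$ exactly when $f$ has an integer zero.

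Let $x_1,\dots,x_n\in R$ be a list consisting of $t$, the generators of $I$, and the coefficients of the definition of $\mathbb Z+I$. Replace each $x_i$ that lies in $C$ by $x_i+t$. This does not change the ring $\mathbb Z[x_1,\dots,x_n]$, and now no $x_i$ lies in $C$.

Our equation is computable from $f$, with its coefficients written as integer polynomials in these fixed elements. So (b) follows from the undecidability of Hilbert's tenth problem over $\mathbb Z$. If $K$ is recursive, the coefficients can also be computed in the given presentation of $K$, which proves (a).

**Part (c).** We first show that $R\setminus\{0\}$ is Diophantine over $R$. This is known (see [M2] for general results), and it has the following short proof.

By weak approximation, choose $e\in1+sA$ with a simple zero at some other prime of $K(s)$. Then $e$ is not a square in $A$. By the binomial series, it is a square modulo every power of $s$, and hence modulo every nonzero ideal of $A$. Thus for $b\in A$,

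$$b\ne0\iff\exists\,a,q\in A:\ a^2-e=bq.$$

By Lemma 5, $R\setminus\{0\}$ is Diophantine over $R$.

Now take a Diophantine definition of $C_0$ over $K$. Write each auxiliary unknown as a quotient of elements of $R$ with nonzero denominator, and clear denominators. Since $C_0\subseteq C\subseteq R$, this shows that $C_0$ is Diophantine over $R$. Since $C\cap I=0$, we have

$$\mathbb Z=C_0\cap(\mathbb Z+I),$$

which is Diophantine over $R$ by Theorem 1. ∎
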